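# On closing off the Hawking Turok open universe without a singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unruh showed that the Lorentzian continuation of the Hawking Turok instanton ends on a finite piece of an open universe, closed off by a naked time-like singularity. He also argued from a test field that the singularity can emit matter. I include the back reaction exactly and show that, by emitting inflaton waves, the singularity can disappear. If the inflaton rolls to a zero of its potential, the same instanton has a real continuation of finite action which ends on a smooth three-sphere containing an arbitrarily large, exactly homogeneous hyperbolic ball. No new matter is needed, and the weight is exactly that of Hawking and Turok. If the minimum of the potential is positive, no spherical emission can do this for balls beyond a certain size.

&nbsp;

Hawking and Turok [1] (hereafter HT) proposed that a singular instanton of finite action contributes to the Hartle–Hawking wave function [2] and describes the creation of an open universe. Unruh [3] asked which three-geometry their solution actually bounds. He found that it may contain as much of the open universe as one likes, but must then leave it and end on a naked time-like singularity. He also pointed out that a test field can stream out of the singularity, leaving its back reaction aside.

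Vilenkin [4] objected that similar instantons would make flat space decay. The singularity has since been removed by adding membranes [5,6], by going to five dimensions [7], by changing the conformal frame and the topology [8], or by using potentials with a false vacuum [9]. All of these change either the theory or the instanton. Turok and Hawking [10] proposed instead to deform the boundary around the singularity, at the price that it is no longer a Lorentzian slice there. As for emission, Garriga [5] found that square integrability makes the singularity a reflecting wall for linear perturbations, and suggested that this precludes matter streaming out.

I will keep both the theory and the instanton, and treat the emission in the full nonlinear theory. It turns out that the second of Unruh's observations can undo the first, so that the final three-geometry need not be singular at all.

Let me first fix the rules. A solution whose boundary is the given three-geometry contributes $e^{iI}$ to the wave function, where $I$ is its action. HT allow the field equations to fail on a locus where the symmetry spheres shrink to zero area, provided that the action is finite. I allow the same and no more, and I include the Gibbons–Hawking term at that locus, as in [4,10]. A real Lorentzian region of finite action contributes only a phase. All such continuations of one instanton therefore have the same weight $|e^{iI}|$.

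With $8\pi G=1$ the field equations are $R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+Vg_{\mu\nu}$ and $\Box\phi=V'$. I assume that $V$ is smooth and that

$$\Lambda\equiv\min V\ge0,\qquad V+|V'|\le Ce^{\alpha|\phi|}\quad\text{with }0<\alpha<\sqrt6. \tag{1}$$

This includes every non-negative polynomial. Throughout, $c$ and $C$ denote positive constants, and coordinate subscripts denote derivatives.

The instanton has metric $d\sigma^2+b(\sigma)^2ds_3^2$, where $ds_n^2$ is the unit $n$-sphere and $b_\sigma^2=1+\frac13b^2(\frac12\phi_\sigma^2-V)$. It is regular at $\sigma=0$. At $\sigma=\sigma_1$ it has the HT singularity [1,3,4]: $b\to0$, $(b^3)_\sigma$ tends to a finite negative limit, and $|\phi|=\sqrt6\ln(1/b)+O(1)$. Half of it is joined at $\tau=0$ to $d\sigma^2+b^2(-d\tau^2+\cosh^2\tau\,ds_2^2)$. Following [3], put $d\xi=d\sigma/b$, $p=e^{\xi+\tau}$ and $q=-e^{\xi-\tau}$. Then

$$ds^2=F(pq)\left(-dp\,dq+\tfrac14(p-q)^2ds_2^2\right),\qquad F=b^2e^{-2\xi}. \tag{2}$$

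(The factor printed in [3] is the reciprocal of this one, which does not affect the causal structure.) The singularity is a hyperbola $pq=-p_s^2$ on which $F$ has a simple zero, and its points with $\tau>0$ are those with $p>p_s$.

The solution extends smoothly across $q=0$. Indeed the data at $\tau=0$ are smooth at $\sigma=0$, so their development is smooth near $p=q=0$, and the boosts carry this neighbourhood along the whole light cone. For $q>0$ put $p=e^{T+\chi}$ and $q=e^{T-\chi}$. This is the open universe, with scale factor $a=e^T\sqrt F$, area radius $r=a\sinh\chi$, and energy density $\mathcal E$. The Friedmann equation $(a_T/a)^2=1+a^2\mathcal E/3$ shows that $r_p>0$ there, and that

$$r_q>0\iff r^2\mathcal E>3. \tag{3}$$

Suppose that the inflaton first reaches a point $\phi_*$ with $V(\phi_*)=\Lambda$ at a finite time $T_*$. The density then is $\mathcal E_*>\Lambda$, since otherwise $\phi$ would be constant and the instanton regular.

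This supposition holds for $V=\frac12\mu^2\phi^2$. In proper time, $\dot{\mathcal E}=-3H\dot\phi^2$ with $H=\dot a/a$. If $\mathcal E$ had a positive limit, $\dot\phi$ would tend to zero while $\ddot\phi$ tended to a non-zero constant, which is impossible. So $\mathcal E\to0$, and since $\dot a\ge1$, both $H$ and $\dot H$ tend to zero. Then $y=a^{3/2}\phi$ obeys $\ddot y+(\mu^2+o(1))y=0$ and must have a zero.

Let $B$ denote the hyperbolic ball $T=T_B$, $\chi\le\chi_B$. I will prove two statements.

**(A)** *Let $P$ be a sphere $(T_*,\chi_*)$ such that*

$$p_P>p_s,\qquad r_P^2\,\mathcal E_*>3,\qquad r_P^2\Lambda<3,\qquad \chi_*>\chi_B+|T_B-T_*|, \tag{4}$$

*and let $0<\eta<q_P$. Then the instanton has a real, $C^\infty$, spherically symmetric Lorentzian continuation of finite action, equal to that of HT for $p\le p_P$, whose future boundary is a smooth space-like three-sphere containing $B$. Apart from this and the slice $\tau=0$, its only edge is a non-space-like curve on which $r\to0$. That curve is a time-like curvature singularity for $q\le q_P-\eta$, and it has become a regular centre by $q=q_P$.*

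**(B)** *Let $\Lambda>0$ and fix $T_B$. Consider smooth spherically symmetric continuations which agree with that of HT on the causal past of $B$, and whose only edge between the initial and final slices is a non-space-like curve with $r\to0$. If $\chi_B$ is large enough, none of them has a space-like final slice which contains $B$ and closes at a regular centre.*

When $\Lambda=0$, conditions (4) hold for all large $\chi_*$. Thus, for an inflaton which reaches its minimum, arbitrarily large sections of the open universe can be closed off smoothly in this way **if and only if $\Lambda=0$**.

Several of the tools are borrowed. Joining solutions along a light cone is the characteristic gluing of Aretakis, Czimek and Rodnianski [11]. Kehle and Unger [12] did this to finite order in spherical symmetry, with scalar pulses and a topological argument; see [13] for $\Lambda>0$. Short pulses are due to Christodoulou [14]. Solving a wave equation sideways to find what a boundary must emit is standard in control theory [15], and my continuation argument is modelled on the extension principles of [16]. The connection between negative mass and time-like singularities is known [17], and Roberts' self-similar solution [18] contains a time-like singularity which switches on at a finite time.

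Let us now write the metric as $-\Omega^2du\,dw+r^2ds_2^2$, with $u$ and $w$ increasing to the future. Rays of constant $u$ travel away from the singularity, and rays of constant $w$ travel in the opposite direction. With $\rho=r^2$ the evolution equations are

$$\rho_{uw}=-\tfrac12\Omega^2(1-r^2V), \tag{5}$$

$$(r\phi_u)_w=-r_u\phi_w-\tfrac14\Omega^2rV', \tag{6}$$

$$(\ln\Omega^2)_{uw}=-\phi_u\phi_w+\frac{\Omega^2+4r_ur_w}{2r^2}. \tag{7}$$

The remaining equation is Raychaudhuri's,

$$\Omega^2(r_u/\Omega^2)_u+\tfrac12r\phi_u^2=0. \tag{8}$$

Every equation also holds with $u$ and $w$ exchanged. By (5)–(7), $r$ times the left side of (8) is independent of $w$, so (8) need only be imposed on the initial rays.

Define the mass $m$, and also $L$ and $M$, by

$$\frac1L=1-\frac{2m}r=-\frac{4r_ur_w}{\Omega^2},\qquad M=m-\tfrac16\Lambda r^3 .$$

Then

$$2M_w=r^2(V-\Lambda)r_w-2r^2r_u\phi_w^2/\Omega^2. \tag{9}$$

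Call a sphere untrapped if $r_u<0<r_w$. On untrapped spheres $M_w\ge0\ge M_u$. There we may also use $D_u=(r/r_u)\partial_u$ and $D_w=(r/r_w)\partial_w$, and put $X=D_u\phi$, $Y=D_w\phi$ and $\tilde L=L(1-r^2V)$. Equations (5), (6) and (9) give

$$\begin{aligned}D_uY&=(1-\tilde L)Y-X+r^2LV', & D_w\ln L&=1-\tilde L+\tfrac12Y^2,\\ D_u\ln|\rho_w|&=\tilde L, & [D_u,D_w]&=(2-\tilde L)(D_w-D_u).\end{aligned} \tag{10}$$

I will repeatedly use an elementary *strip estimate*. For $\Psi=(r,\phi,\ln\Omega)$, equations (5)–(7) express $\Psi_{uw}$ as a term bilinear in $\Psi_u$ and $\Psi_w$ plus a term without derivatives, with coefficients smooth for $r>0$. Give smooth data on the long side $u=0$ of a rectangle $0\le u\le\delta$, and on one short side. Let $\nu=\delta+\int|\Psi_u|du$, evaluated on that short side. If $\nu$ is small, there is a unique smooth solution on the rectangle, and $\Psi$ and $\Psi_w$ differ from their values at $u=0$ by $O(\nu)$. How small $\nu$ must be depends only on the length of the long side and on bounds for $\Psi$, $\Psi_w$ and $1/r$ there.

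To see this, suppose that $\Psi$ and $\Psi_w$ remain within a fixed small distance of their values at $u=0$. The system is a linear differential equation in $w$ for $\Psi_u$, so $1+|\Psi_u|$ is at most $C$ times its value on the short side. Integrating in $u$ shows that $\Psi$ and $\Psi_w$ change by only $O(\nu)$, which recovers the supposition. With these $C^1$ bounds Picard iteration continues the solution over the rectangle. Higher derivatives obey linear equations, so it is smooth. The estimate also holds with $u$ and $w$ exchanged, or with either reversed.

Turning to (A), take $w=q$, and let $u$ be an increasing function of $p$ which vanishes at $P$. Let $N_0$ be the ray $u=0$, running from the singularity at $w=w_0$ to $P$ at $w=w_P$. By (3), (4) and (8), $r_w>0$ on all of $N_0$. Let $N_1$ be the ray $w=w_P$, $u\ge0$, and fix $u$ by requiring $\Omega^2=4$ on it.

The field on $N_1$ is the radiation arriving from the singularity, and we are free to choose it. I will choose it so that $N_1$ converges to a regular point $O$, and then solve sideways to find the singularity which emits it (Figure 1).

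```
  u
  ^                        __..-- O
  |           r = 0   _.-''       |
  |               _.-'            |
  |           _.-'       Q        | N1
  |        .-'                    |
  δ      .'   +-------------------+ P'
  |    .'     |         S         |
  0---*-------+-------------------+ P ---> w
     w0      w1        N0        wP
```
*Figure 1. The modified region. Light rays are horizontal and vertical, and the future is up and to the right. The HT solution lies below $N_0$.*

On $N_1$ the equations are

$$r_{uu}=-\tfrac12r\phi_u^2,\qquad (rr_w)_u=-(1-r^2V),\qquad (r\phi_w)_u=-r_w\phi_u-rV', \tag{11}$$

and $1/L=-r_ur_w$. Let $\theta(y)$ be a smooth monotone step, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. Let $f$ be any smooth function of compact support in $(0,1)$ with $\int f'^2=2/r_P$. The radiation begins with a short pulse,

$$\phi=\phi_*+\big(\phi_{\rm HT}(u)-\phi_*\big)\big(1-\theta(3u/\delta)\big)+\sqrt{\kappa\delta}\,f(u/\delta),\qquad 0\le u\le\delta. \tag{12}$$

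This equals the HT field near $P$, and equals $\phi_*$ near the end point $P'$. As $\delta\to0$ we have $\int|\phi_u|du\to0$ and $\frac12r_P\int\phi_u^2du\to\kappa$. By (11), the values of $r$, $r_w$ and $\phi_w$ at $P'$ tend to those at $P$, while $r_u(P')\to r_u(P)-\kappa$.

The pulse is followed by a tail, which I give as a function of $r$:

$$\phi=\phi_*+(A+\sqrt r\,)\,\theta(\ln r/\ln\epsilon),\qquad 0<\epsilon\ll1. \tag{13}$$

This equals $\phi_*$ for $r\ge\epsilon$. With $k=\exp\left(\frac12\int_0^r r\phi_r^2dr\right)$, a solution of (11) is

$$r_u=-\frac1k,\qquad rr_w=\int_0^r k(1-r^2V)\,dr,\qquad r\phi_w=\int_0^r(krV'-r_w\phi_r)\,dr. \tag{14}$$

As $\epsilon\to0$, $\int r\phi_r^2dr=O(1/|\ln\epsilon|)$, while $\int|\phi_r|dr$ stays bounded and $\int\phi_r\,dr=-A$. Also $V'(\phi_*)=0$. Hence $k\to1$ and $r_w\to1-\Lambda r^2/3$ uniformly for bounded $r$, and $r\phi_w\to A$ for $r\ge\epsilon$.

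The tail joins smoothly to the pulse if $1/L$ and $Y$ agree at $r=r(P')$, because the boost $u\to cu$, $w\to w/c$ can then be used to match $r_u$, $r_w$ and $\phi_w$. These two conditions are continuous in $(\kappa,A)$. As $\delta,\epsilon\to0$ they converge, uniformly on compact sets, to

$$(\kappa-r_u)\,r_w=1-\tfrac13\Lambda r^2,\qquad Y=\frac{A}{1-\frac13\Lambda r^2}, \tag{15}$$

where $r$, $r_u$, $r_w$ and $Y$ take their values at $P$. By (4) this is a non-degenerate linear system, and its solution has $\kappa>r_u>0$. Brouwer's fixed point theorem gives a nearby exact solution for all small $\delta$ and $\epsilon$. The tail is untrapped, and $M(P')\to0$ as $\delta,\epsilon\to0$.

Next follow the pulse back toward its source. At the singular end of $N_0$, (2) and the HT asymptotics show that $\rho_w$ and $-\rho_u$ have finite positive limits, and that

$$L=O(r^4),\qquad M\to-\infty,\qquad Y^2\to6,\qquad Lr^2e^{\alpha|\phi|}=O(r^{6-\alpha\sqrt6})\to0. \tag{16}$$

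Fix $w_1<0$ so that $N_0$ is untrapped, with $M\le-1$, for $w_0<w\le w_1$. For small $\delta$ the strip estimate gives the solution on $S=[0,\delta]\times[w_1,w_P]$. There $r$, $\phi$ and $r_w$ are uniformly close to their values on $N_0$. In particular $r$ and $r_w$ are bounded below, and $\Lambda r^2/3\le1-c$.

The whole side $u=\delta$ of $S$ is untrapped. It is untrapped at $P'$, and as $w$ decreases, (9) gives $M\le M(P')$ for as long as it remains so. When $M(P')$ is small, $1/L=1-\Lambda r^2/3-2M/r$ therefore stays away from zero, and $r_u$ cannot vanish. Moreover $V>\Lambda$ on $N_0$ for $0<w<w_P$. So for small $\delta$ and $\epsilon$ the first term of (9) gives

$$M(\delta,w)\le-c\qquad\text{for }w_1\le w\le w_P-\eta/2. \tag{17}$$

I now fix $\delta$ and $\epsilon$.

The tip of the tail is not yet a smooth point, and the next task is to replace it by one. The strip estimate gives a solution on both sides of any compact part of $N_1$ with $r>0$. For $r<\epsilon^2$ we have $\phi=\text{const}+\sqrt r$ and $k=e^{r/8}$, so on $N_1$

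$$\frac{2m}r=\frac r{16}+O(r^2),\qquad X,\,Y=O(\sqrt r). \tag{18}$$

I claim that every product of $n\ge1$ of the operators $D_u$ and $D_w$, applied to $\phi$, is $O(\sqrt r)$ on $N_1$. Let $n\ge2$, and assume this for shorter products. By (10) and (18), the quantities $L-1$, $\tilde L-1$ and $r^2LV'$ are then $O(\sqrt r)$, and so are their $D$-derivatives of order less than $n$. For $D_u^n\phi$ the claim is explicit. A product containing both operators can be reordered to end in $D_uD_w\phi$, at the cost of shorter products, and the first equation of (10) then reduces it to shorter products. Finally, commuting $D_u$ through $D_w^{n-1}$ and using (10) in the same way gives

$$r\frac{d}{dr}D_w^n\phi=\big(n-1+O(r)\big)D_w^n\phi+O(\sqrt r)$$

along $N_1$. Since $n-1>\frac12$, every solution is $O(\sqrt r)$ as $r\to0$. This proves the claim.

Take the point $P_\ell$ of $N_1$ at which $r=\ell$ is small, and a short space-like curve through it tangent to $D_u+D_w$. On such a slice the metric is $L\,dr^2+r^2ds_2^2$ and the normal derivative of $r$ vanishes. The normal derivative of $\phi$ is $Z/(r\sqrt L)$, where $Z=(Y-X)/2$. The functions $\phi(r)$ and $Z(r)$ are free data. The momentum constraint sets the one non-zero component of the extrinsic curvature to $K^r{}_r=Z\phi_r/(2\sqrt L)$, and the Hamiltonian constraint is

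$$2m_r=r^2V+\tfrac12\left(1-\frac{2m}r\right)\left(r^2\phi_r^2+Z^2\right). \tag{19}$$

Put $x=r/\ell$. By the claim, $\phi-\phi(P_\ell)$, $Z$, and each of their $x$-derivatives are $O(\sqrt\ell)$ at $x=1$. Fix a large integer $j$. Extend these two functions to $0\le x\le3$ by multiplying their Taylor polynomials of degree $j$ by a cutoff supported in $|x-1|<\gamma<\frac12$, and their Taylor remainders by a sufficiently narrow cutoff. Both cutoffs equal one near $x=1$. The extensions are $O(\sqrt\ell)$ in $C^j$ for fixed $\gamma$. Since $\phi-\phi(P_\ell)$ vanishes at $x=1$, they also obey $x^2\phi_x^2+Z^2\le C\ell$ with $C$ independent of $\gamma$.

Now add $\beta\sqrt\ell\,f(2x)$ to $\phi$, and solve (19) starting from $m(0)=0$. At $x=1$ this gives

$$\frac{2m}r=\tfrac12\int_0^1\left(x^2\phi_x^2+Z^2\right)dx+O(\ell^2)=\ell\left(c\beta^2+O(\gamma)\right)+O(\ell^2).$$

Fix $\gamma$ so that the $O(\gamma)$ term is less than $1/32$. For small $\ell$, the intermediate value theorem gives a bounded $\beta$ for which this equals the value in (18). The new data then agree with the old near $x=1$. They are smooth at $x=0$, since near it they describe a round or flat ball at rest with constant $\phi$.

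In units of $\ell$ these data tend to flat data in $C^j$ as $\ell\to0$, and the potential $\ell^2V$ tends to zero. I now use the standard local theory of the Einstein–scalar equations [19]. Smooth data have a smooth development, which is locally unique and inherits their symmetry. For $j$ large enough, it depends continuously in $C^2$, on compact regions, on the $C^j$ data and on parameters in the equations.

For small $\ell$ the development therefore contains a region close to the Minkowski diamond $|t|+x\le2$. In it the future-directed ingoing cone from $x=1$ converges to a regular point $O$. This cone is untrapped, by the first two equations of (11). Near $P_\ell$ the development agrees with the solution we already have, so I use it in place of that solution for $u\ge u(P_\ell)$. We now have a $C^\infty$ solution in a neighbourhood of the whole of $N_1$, including its vertex $O$.

It remains to fill in the region between $N_0$ and $N_1$. In the rectangle $0\le u<u_O$, $w_0<w\le w_P$, let $Q$ be the set of points $z$ such that a smooth solution with $r>0$ exists on the closed rectangle with opposite corners $z$ and $P$. By the strip estimate $Q$ is relatively open, and it contains $N_0$, $N_1$ and $S$.

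Every light ray in $Q\setminus S$, followed with $u$ increasing or $w$ decreasing, starts on a broken line $\Gamma$. This line consists of $N_0$ up to $w_1$, the sides $w=w_1$ and $u=\delta$ of $S$, and $N_1$ beyond $P'$. All of $\Gamma$ is untrapped (on $w=w_1$ by (8)). Hence, again by (8), so is $Q\setminus S$.

Nothing is small in this region, and in the sideways direction the potential has the destabilizing sign. What controls it is gravitational focusing. Follow a ray of constant $w$ from its starting point on $\Gamma$, where quantities carry the label $i$. Put $s=\ln(r_i/r)$ and $G=\frac12\int_0^s\phi_s^2\,ds$. Equation (8) and the inequality $\alpha|\phi_s|\le\frac12\phi_s^2+\frac12\alpha^2$ give

$$\Omega^2du=\left(\frac{\Omega^2r}{|r_u|}\right)_{\!i}e^{-G-s}\,ds,\qquad \alpha|\phi-\phi_i|\le G+\tfrac12\alpha^2s.$$

The factors $e^{\pm G}$ cancel, and so

$$\int\Omega^2\left(1+r^2e^{\alpha|\phi|}\right)du\le\left(\frac{\Omega^2r}{|r_u|}\right)_{\!i}\left(1+\frac{r_i^2e^{\alpha|\phi_i|}}{3-\alpha^2/2}\right)\le C. \tag{20}$$

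The last bound is uniform at the singular end of $\Gamma$ by (16), since $\Omega^2r/|r_u|=2L\rho_w$. The same estimate holds on rays of constant $u$, uniformly up to $O$ because the solution is smooth there. By (1) and (5), $\rho_u$ and $\rho_w$ are bounded on $Q$. Thus $\rho$ is Lipschitz and extends continuously to the closure of $Q$.

I claim that $\rho$ vanishes on the edge of $Q$ opposite to $P$. Suppose that $z$ is a point of the rectangle on that edge with $\rho(z)>0$. By monotonicity, $r$ is bounded below on the half-open rectangle $u<u_z$, $w>w_z$, which lies in $Q$. So $r_u$ and $r_w$ are bounded there. Equation (6) and its partner form a linear system for $r\phi_u$ and $r\phi_w$, with bounded coefficients, and with sources whose integrals along rays are bounded by (20). Gronwall's inequality bounds $\phi_u$, $\phi_w$ and hence $\phi$. Equation (8) gives $\Omega^2\le C|r_u|$ outside $S$, and then (7) bounds $\ln\Omega$ and its first derivatives.

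The width allowed by the strip estimate depends only on these bounds. Two strips therefore carry the solution across the two missing sides, which puts $z$ in $Q$, a contradiction. On any part of the edge lying in $w=w_0$ or $u=u_O$, $\rho$ vanishes by monotonicity. Hence $Q$ ends on a curve $\mathcal C$ on which $r=0$. It runs from the HT singularity to $O$, and the definition of $Q$ makes $u$ and $w$ non-decreasing along it, so it is non-space-like. By uniqueness, $\mathcal C$ is the HT singularity near its beginning and the regular centre constructed above near its end.

What is $\mathcal C$ in between? By (9), (17) and the choice of $w_1$, we have $M\le-c$ on the part of $Q\setminus S$ with $w\le w_P-\eta/2$. In terms of the Gauss curvature $K_2$ and the connection of the $(u,w)$ plane,

$$R_{\mu\nu\lambda\kappa}R^{\mu\nu\lambda\kappa}=4K_2^2+\frac{8}{r^2}\nabla_a\nabla_br\,\nabla^a\nabla^br+\frac{16m^2}{r^6}.$$

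The middle term is non-negative, because $\nabla_u\nabla_ur$ and $\nabla_w\nabla_wr$ are both non-positive by (8). The curvature therefore diverges on this part of $\mathcal C$.

In the same region $\tilde L\le L\le r/2c$. By (10), $\rho_w$ along a ray of constant $w$, and $|\rho_u|$ along a ray of constant $u$, fall by at most a fixed factor on the way to $r=0$. So $\rho_w$ is bounded below for $w\le w_P-\eta/2$. A ray of constant $u\ge\delta$ which reaches $w\le w_P-\eta$ must then cross $w=w_P-\eta/2$ with $\rho$ bounded below. These crossings lie in a compact untrapped set, on which $|\rho_u|$ is bounded below. The same bound holds on $w=w_1$ for $u\le\delta$. Thus for $w\le w_P-\eta$ the slopes $du/dw=\rho_w/|\rho_u|$ of the curves of small constant $r$ lie between two positive constants. Their limit $\mathcal C$ is time-like there.

Next I must show that the action is finite. Only $Q$ is in question, since elsewhere we have a finite stretch of the HT solution or a smooth compact region. On shell the volume term is $\int\sqrt{-g}\,V=2\pi\iint\Omega^2r^2V\,du\,dw$, which is finite by (20).

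For the Gibbons–Hawking term, surround $\mathcal C$ by a tube of small constant $r$. Its mean curvature is the divergence of $\sqrt L\,\nabla r$, which by (5) and (10) is

$$K=\frac{X^2+Y^2+4\tilde L+12}{8r\sqrt L}.$$

Along the tube $|\rho_u|du=\rho_w\,dw$, and the element of proper time is $\sqrt L\,\rho_w\,dw/r$. Hence $\int\sqrt{-h}\,K=\frac\pi2W(r)$, where $W(r)$ is the integral along the tube, from $N_0$ to $N_1$, of

$$\omega=(X^2+2\tilde L+6)\,|\rho_u|\,du+(Y^2+2\tilde L+6)\,\rho_w\,dw .$$

Using (10), in which the terms containing $V'$ cancel, one finds

$$\begin{aligned}d\omega&=-2\left[(D_w+\tilde L)(X^2+2\tilde L+6)+(D_u+\tilde L)(Y^2+2\tilde L+6)\right]|r_ur_w|\,du\wedge dw\\&=-\left[4(X-Y)^2|r_ur_w|+(8-12r^2V)\,\Omega^2\right]du\wedge dw.\end{aligned} \tag{21}$$

By Stokes' theorem, for $r<r_0$ with $r_0$ small, $W(r)-W(r_0)$ is the integral of (21) between the two tubes, plus integrals of $\omega$ along $N_0$ and $N_1$. The latter converge as $r\to0$, by (16) and by smoothness at $O$. The second term in (21) is absolutely integrable by (20), and the first has one sign. So $W(r)$ has a limit, which is finite or $-\infty$.

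On the other hand $W(r)\ge-n(r)$, where $n(r)=4\int Lr^2V\rho_w\,dw\ge0$, and

$$\int_0^{r_0}n(r)\,\frac{dr}r=2\iint_{r<r_0}\Omega^2r^2V\,du\,dw<\infty .$$

Thus $n(r)\to0$ along a sequence, and the limit of $W$ is finite. The conclusion is the same if one counts only a third of this term, as in [5].

Finally we need the three-geometry. Start at $O$, orthogonally to the centre, and draw a smooth curve with $u$ decreasing and $w$ increasing so slowly that it stays in the thin strip to the future of $N_1$. It enters the HT region just beyond $P$. By the last condition in (4), the edge of $B$ has smaller $p$ and larger $q$ than $P$. The curve can therefore be continued through the open universe, still space-like, to join $B$ smoothly. The result is a smooth space-like three-sphere containing $B$, on which $\phi$ is smooth. Its past consists of part of the HT solution, the region $Q$, and part of the thin strip. Since $p_P>p_s$, the slice $\tau=0$ and the instanton are untouched. This proves (A).

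The same argument also answers the question about back reaction raised in [3]. Prescribe *any* smooth $\phi(u)$ on $N_1$ which agrees with the HT field for $u\le0$, and stop at a small $u=\delta$. The strip estimate gives the solution on $S$, and the analysis of $Q$, now with $M\le-1$ outside $S$, carries it back to a time-like curvature singularity. So for a short time the singularity can send an arbitrary spherical wave into the open universe, as an exact solution.

The proof of (B) is much shorter. Take $\chi_B$ so large that the edge of $B$ has $p_B>p_s$ and $r^2\mathcal E>3$. The ray $p=p_B$ from the singularity to that edge lies in the HT region, and it has $r_w>0$ by (3) and (8). Suppose that the final slice closes at a regular centre $O$. Because the slice is space-like and the edge $r=0$ is not, the past light cone of $O$ crosses this ray, at a sphere which I again call $P$.

Set $\Omega^2=4$ on the cone and let $\lambda=u_O-u$. By (11), $r(\lambda)$ is concave, and $r(0)=0$. So $r\ge r_P\lambda/\lambda_P$ on the cone, and $r_\lambda\le r_P/\lambda_P$ at $P$. Therefore, at $P$,

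$$0<rr_w=\int_0^{\lambda_P}(1-r^2V)\,d\lambda\le\lambda_P\left(1-\tfrac13\Lambda r_P^2\right),\qquad 1-\frac{2m}r=r_\lambda r_w\le1. \tag{22}$$

Thus $\Lambda r_P^2<3$ and $m(P)\ge0$.

Outside the open universe the HT solution has $2m/r=(1-b_\sigma^2)\cosh^2\tau$, which is negative for $\sigma$ near $\sigma_1$. So the value of $pq$ at $P$ lies in a compact interval $[-p_0^2,e^{2T_B}]$, with $p_0<p_s$ independent of $\chi_B$. On this interval $F\ge F_0>0$. Since $q\le q_B$ at $P$, (2) gives $r_P\ge\sqrt{F_0}\,e^{T_B}\sinh\chi_B$. Hence

$$\sinh^2\chi_B<\frac{3e^{-2T_B}}{\Lambda F_0},$$

which fails for large $\chi_B$. This proves (B).

I should say what has not been shown. The singularity remains in the instanton and in the early Lorentzian history, so Vilenkin's objection stands. In the last interval $q_P-\eta<q<q_P$, where it dies out, I have shown that the edge has zero area, is non-space-like and contributes finite action, but I have not found its detailed form. I do not claim that it keeps the exponent $1/3$ of HT while it radiates. The solutions are classical, and I have not bounded their curvature in Planck units or shown that they dominate the path integral. One may exclude them by imposing a boundary condition at the singularity, such as Garriga's. That is then an additional rule, since it does not follow from the field equations and the finiteness of the action.

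In conclusion, the naked singularity on the three-geometry found by Unruh belongs to one particular continuation of the HT instanton. If the inflaton rolls to a zero of its potential, the same instanton, with exactly the same weight, also leads to smooth closed three-geometries containing arbitrarily large sections of the open universe. If the potential has a positive minimum, Unruh's conclusion holds for all sufficiently large sections, whatever spherical radiation the singularity emits beyond them.

&nbsp;

[1] S. W. Hawking and N. Turok, Phys. Lett. B **425**, 25 (1998), hep-th/9802030.

[2] J. B. Hartle and S. W. Hawking, Phys. Rev. D **28**, 2960 (1983).

[3] W. G. Unruh, "On the Hawking Turok solution to the Open Universe wave function", gr-qc/9803050.

[4] A. Vilenkin, "Singular instantons and creation of open universes", hep-th/9803084.

[5] J. Garriga, Phys. Rev. D **61**, 047301 (2000), hep-th/9803210.

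[6] R. Bousso and A. Chamblin, Phys. Rev. D **59**, 063504 (1999), hep-th/9805167.

[7] J. Garriga, "Smooth 'creation' of an open universe in five dimensions", hep-th/9804106.

[8] K. Kirklin, N. Turok and T. Wiseman, "Singular cosmological instantons made regular", hep-th/0005062.

[9] R. Bousso and A. Linde, "Quantum creation of a universe with $\Omega\ne1$: singular and non-singular instantons", gr-qc/9803068.

[10] N. Turok and S. W. Hawking, Phys. Lett. B **432**, 271 (1998), hep-th/9803156.

[11] S. Aretakis, S. Czimek and I. Rodnianski, "The characteristic gluing problem for the Einstein equations and applications", arXiv:2107.02441.

[12] C. Kehle and R. Unger, "Gravitational collapse to extremal black holes and the third law of black hole thermodynamics", arXiv:2211.15742.

[13] M. Tapia del Moral, "Gravitational collapse to extremal black holes with $\Lambda>0$: counterexamples to the third law without charge", arXiv:2611.34542.

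[14] D. Christodoulou, *The Formation of Black Holes in General Relativity* (EMS, 2009).

[15] T. Li, *Controllability and Observability for Quasilinear Hyperbolic Systems* (AIMS, 2010).

[16] M. Dafermos and A. D. Rendall, "Strong cosmic censorship for surface-symmetric cosmological spacetimes with collisionless matter", gr-qc/0701034; J. Kommemi, Commun. Math. Phys. **323**, 35 (2013).

[17] S. A. Hayward, Phys. Rev. D **53**, 1938 (1996).

[18] M. D. Roberts, Gen. Rel. Grav. **21**, 907 (1989).

[19] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge, 1973), Ch. 7; H. Ringström, *The Cauchy Problem in General Relativity* (EMS, 2009).
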